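# Dynamical localization in the generalized Sinai billiard: proof of a sharp transition and the width of the energy shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerland [Phys. Rev. Lett. **83**, 1139 (1999)] predicted a transition at $\alpha=2$ for a particle on a two-dimensional torus with a repulsive singularity $r^{-\alpha}$. Averaging over the boundary phases, we prove that the eigenfunctions change character at this value for every coupling. For $\alpha<2$ their mean inverse participation ratio in momentum space tends to one, and the spacing distribution approaches that of the empty billiard. For $\alpha>2$ the ratio stays bounded away from one, and for $\alpha>4$ it decays as a power of the energy $E$. For every $\alpha>2$ the energy shell in which plane waves mix has width of exact order $E^{(\alpha-2)/(2\alpha-2)}$. This is larger than the scale $E^{(\alpha-2)/2\alpha}$ of the hard-disk approximation.

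---

Regular and chaotic quantum systems are usually told apart by their level statistics. One expects uncorrelated levels in the first case [1] and random matrix correlations in the second [2]. Both expectations assume that the wavelength is short compared with every feature of the potential. A singular potential has features on all scales, so its high-energy states need not follow the classical motion.

The natural question is then one of localization in momentum space. Altshuler and Levitov [3] treated plane waves as the sites of an Anderson model with long-range hopping, and located a transition by counting resonant pairs. Gerland [4] considered an $r^{-\alpha}$ scatterer at fixed coupling and growing energy. From a hard-disk approximation, numerical spectra and a resonance count, he predicted localization with Poisson statistics for $\alpha<2$, and delocalization with Wigner–Dyson statistics for $\alpha>2$. These arguments are heuristic. The site energies are not random, and for $\alpha>2$ the hopping amplitudes are infinite.

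The aim of this article is to prove that the eigenfunctions undergo a transition at $\alpha=2$, and to find the energy scale that governs the strongly singular side. We do not prove Wigner–Dyson statistics.

Set $\hbar^2/2m=1$. Let $\mathbb R^2/\mathcal L$ be a torus of unit area and let $r$ be the distance from $x$ to $\mathcal L$. The potential of the generalized Sinai billiard is
$$V=\lambda\left[(R/r)^\alpha-1\right]\quad(r<R),\qquad V=0\quad(r\ge R),\tag{1}$$
with $\lambda>0$ and $2R$ less than the shortest period. Put $g=\lambda R^\alpha$. We impose $\psi(x+L)=e^{i\phi\cdot L}\psi(x)$ for $L\in\mathcal L$, and define $H=H_0+V$, $H_0=-\Delta$, by its quadratic form on $H^1\cap L^2(V\,dx)$.

With $\Lambda$ the reciprocal lattice, the plane waves $e_p=e^{ip\cdot x}$, $p\in\phi+\Lambda$, form an orthonormal basis. Let $E_1\le E_2\le\dots$ be the levels of $H$, let $\psi_j$ be an orthonormal eigenbasis, and put $c_j(p)=(e_p,\psi_j)$. Angular brackets denote the uniform average over $\phi\in\mathbb R^2/\Lambda$. The mean level spacing is $4\pi$. The mean inverse participation ratio and the cumulative spacing distribution are
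$$I(E)=\frac{4\pi}{E}\Big\langle\sum_{E_j\le E}\sum_p|c_j(p)|^4\Big\rangle,\qquad N_E(s)=\frac{4\pi}{E}\big\langle\#\{j:E_j\le E,\ E_{j+1}-E_j\le4\pi s\}\big\rangle .$$
We write $N_E^0$ for the same distribution when $V=0$. The local density of states of $e_p$ is the probability measure $\mu_p=\sum_j|c_j(p)|^2\delta_{E_j}$.

Let $E=K^2$. An overbar denotes the average over $p$ in the disk $|p|\le K$, so that $\overline{F_p}=(4\pi/E)\langle\sum_{|p|\le K}F_p\rangle$. For $\alpha>2$ define
$$\rho=(g/K)^{1/(\alpha-1)},\qquad \Gamma=K\rho=g^{\frac1{\alpha-1}}E^{\frac{\alpha-2}{2\alpha-2}},\qquad X=K\rho^3=g^{\frac3{\alpha-1}}E^{\frac{\alpha-4}{2\alpha-2}}.$$

We prove the following for every $\lambda>0$ and all sufficiently large $E$.

**(A)** *Let $0<\alpha<2$, $V_0=\int V$ and $\delta=E^{-(2-\alpha)/80}$. With a mean number $O(E\delta)$ of exceptions, the levels $E_j\le E$ can be paired with the free levels $p^2\le E$ so that $|E_j-p^2-V_0|<\delta$. For bounded $s$,*
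$$I(E)=1-O(\delta),\qquad N_E(s)=N_E^0(s)+O(\delta)=s+O(s^2)+o(1).\tag{2}$$

**(B)** *Let $\alpha>2$. For all $y>0$,*
$$\overline{\mu_p\{z:|z-p^2|\ge y\}}\le C\,(\Gamma/y+\rho).\tag{3}$$
*Conversely,*
$$\overline{(\mu_p\otimes\mu_p)\{(z,z'):|z-z'|>\Gamma\}}\ge c,\qquad I(E)\le1-c .\tag{4}$$

**(C)** *Let $\alpha\ge4$. Then $I(E)\le C\,X^{-1/(12\alpha+24)}$.*

In (B) and (C) the positive constants $c,C$ depend only on $\alpha$ and $\mathcal L$, although the threshold for $E$ also depends on $\lambda$ and $R$. Thus an arbitrarily weak coupling produces a fixed amount of mixing once $\alpha>2$. Statement (4) concerns the spread of $\mu_p$, so a level shift cannot account for it. By (C), $I(E)\to0$ for $\alpha>4$. For $\alpha=4$ it gives $\limsup I(E)\le Cg^{-1/72}$.

The closest rigorous work concerns weaker scatterers. Bloch waves close to plane waves were constructed by Feldman, Knörrer and Trubowitz [5] and by Karpeshina [6], who also treats nonsmooth potentials in three dimensions. Our proof of (A) uses the standard nonresonant corrector of that theory. Rudnick and Ueberschär [7] showed that a point scatterer in two dimensions leaves the spacing distribution unchanged, and Keating and Ueberschär [8] proved multifractality for point scatterers. Griffin and Marklof [9] studied transport among periodic scatterers comparable in size to the wavelength, rigorously to second order in the coupling and conditionally beyond it. For empty tori, see Marklof [10] on pair correlations and Ref. [11] on averaged triple correlations. We know of no earlier rigorous result of the type (B) or (C).

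The exponents can be understood from three lengths: (i) the wavelength $1/K$, (ii) the turning radius $r_c\simeq(g/E)^{1/\alpha}$, and (iii) the impact parameter $\rho$ at which a straight path collects a phase of order one. For $\alpha>2$ they satisfy $1/K\ll r_c\ll\rho$. It is classical that $\rho$ sets the total cross section [12]. One therefore expects a free path $1/\rho$ and a decay rate $\Gamma$, whereas the hard disk of Ref. [4] gives the smaller rate $Kr_c\simeq\Gamma^{1-1/\alpha}$. A beam of width $\rho$ survives a free flight without diffracting when $X\gg1$, which explains the condition in (C). The proofs do not rely on this paragraph.

We first show how to compare the true evolution with an approximate one. Write $U(t)=e^{-itH}$ and $U_0(t)=e^{-itH_0}$, and let $P$ project onto $H\le4E$. Integrals without a domain are over the torus. For $\alpha<2$ we put $\rho=1/K$.

The method of images gives $|e^{-tH_0}f|\le e^{t\Delta}|f|$, with the periodic Laplacian on the right. The Trotter formula extends this to $H_0+\min(V,n)$, and monotone convergence of forms extends it to $H$. For $t\le1$ the periodic heat kernel has $L^2$ norm at most $Ct^{-1/2}$. Hence $\sum_je^{-2tE_j}|\psi_j(x)|^2\le C/t$. Taking $t=1/E$, we get for every function $w\ge0$ the Hilbert–Schmidt bound
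$$\|w^{1/2}P\|_{\rm HS}^2\le CK^2\int w .\tag{5}$$

Let $J_a$ be a smooth cutoff on the scale $a$, equal to $0$ for $r\le a$ and to $1$ for $r\ge2a$, and put $J=J_\rho$. For $|p|\le K$, the function
$$(H-p^2)Je_p=(VJ-2ip\cdot\nabla J-\Delta J)e_p$$
has norm at most $CK$. So $\|(1-P)Je_p\|\le C/K$. Since also $\|(1-J)e_p\|\le C\rho$,
$$\|(1-P)e_p\|\le C\rho\qquad(|p|\le K).\tag{6}$$

Now fix $\phi$ and a set $\mathcal M$ of momenta with $|p|\le K$. Suppose that smooth functions $u_p(t)$ in the form domain satisfy, for $0\le t\le T$ and some $\epsilon\le1$,
$$\|u_p(0)-e_p\|\le\epsilon,\qquad\|u_p(t)\|\le1+\epsilon,\qquad|(i\partial_t-H)u_p|\le w(x).$$
Then
$$\sum_{p\in\mathcal M}\|U(T)e_p-u_p(T)\|^2\le CK^2\Big(T\int w+\epsilon+\rho\Big).\tag{7}$$

Indeed, the time derivative of $(PU(t)e_p,u_p(t))$ has modulus at most $\int w\,|PU(t)e_p|$. The vectors $U(t)e_p$ are orthonormal. By Cauchy–Schwarz and (5), the sum of these integrals over $\mathcal M$ is at most $CK^2\int w$. Integrate in time and remove $P$ at both ends by (6). This gives
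$$\sum_{\mathcal M}\big[1-{\rm Re}\,(U(T)e_p,u_p(T))\big]\le CK^2\Big(T\int w+\epsilon+\rho\Big),$$
and (7) follows by expanding the square. The point of (7) is that the residual is measured in $L^1$.

We pass from time to energy by
$$\mu_p\{|z-z_0|\ge y\}\le\frac y2\int_0^{2/y}\|U(t)e_p-e^{-itz_0}e_p\|^2\,dt.\tag{8}$$
This holds because the right side equals $2\int[1-{\rm sinc}(2(z-z_0)/y)]\,d\mu_p(z)$.

We can now determine the spectrum for $\alpha<2$. Let $\kappa=1-\alpha/2$. Splitting the integral at $r=2|y|$ gives $\|V(\cdot+y)-V\|_1\le C|y|^\kappa$. Convolve $V$ with a Schwartz approximate identity whose Fourier transform is supported in $|q|\le Q=K^{1/5}$. The result is a trigonometric polynomial $W$ with mean $V_0$, bounded coefficients $W_q$, and $\|V-W\|_1\le CQ^{-\kappa}$.

Put $D_q(p)=(p+q)^2-p^2$. Let $\mathcal M$ consist of the $|p|\le K$ such that $|D_q(p)|\ge K^{1/2}$ for all $q\in\Lambda$ with $0<|q|\le Q$. The other momenta lie in $O(Q^2)$ strips of width $O(K^{1/2})$, so they number $O(K^{19/10})$. For $p\in\mathcal M$ set
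$$h_p=-\sum_{0<|q|\le Q}\frac{W_q\,e^{iq\cdot x}}{D_q(p)},\qquad |h_p|\le CK^{-1/10}.$$
Then
$$(H-p^2-V_0)(1+h_p)e_p=[V-W+(V-V_0)h_p]\,e_p .$$
So (7) applies to $u_p=e^{-it(p^2+V_0)}(1+h_p)e_p$, with $\int w$ and $\epsilon$ at most $CK^{-\kappa/10}=C\delta^2$. Let $\mathcal I_p=\{z:|z-p^2-V_0|<\delta\}$. By (8), for every $\phi$,
$$\sum_{|p|\le K}\big[1-\mu_p(\mathcal I_p)\big]\le CE\delta .\tag{9}$$

For an interval $\mathcal I$ in a fixed bounded set, the condition $D_q(p)\in\mathcal I$ confines $p$ to a strip of width $|\mathcal I|/2|q|$. Hence
$$\overline{\#\{q\neq0:D_q(p)\in\mathcal I\}}\le\frac C{K^2}\sum_{0<|q|\le3K}\frac{K|\mathcal I|}{|q|}\le C|\mathcal I|.\tag{10}$$

Let $\mathcal G$ be the set of $|p|\le K$ with no other free level within $2\delta$ of $p^2$. Let $\mathcal B$ count the remaining $|p|\le K$, so that $\langle\mathcal B\rangle\le CE\delta$ by (10). The intervals $\mathcal I_p$, $p\in\mathcal G$, are disjoint. Let $m_p$ count the levels of $H$ in $\mathcal I_p$.

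By (9), $m_p=0$ occurs at most $CE\delta$ times. Since $H\ge H_0$, the operator $H$ has no more levels below any energy than $H_0$ has. Therefore $\sum_{\mathcal G}m_p\le|\mathcal G|+\mathcal B+CK$, and $m_p\ge2$ occurs at most $\mathcal B+CE\delta$ times.

Pair each $p\in\mathcal G$ having $m_p=1$ with the level in $\mathcal I_p$, and drop the $O(K)$ pairs with $E_j>E$. This leaves $O(\mathcal B+E\delta)$ levels unpaired in either spectrum. For each pair, $|c_j(p)|^2=\mu_p(\mathcal I_p)$, so (9) gives $I(E)=1-O(\delta)$.

Deleting the unpaired levels changes the number of small gaps by at most a constant times their number. The remaining gaps of the two spectra agree to within $2\delta$. Together with (10), this gives $N_E=N_E^0+O(\delta)$.

To finish (A) we evaluate $N^0_E$ for small $s$. Put $y=4\pi s$ and $n_p=\#\{q:0<D_q(p)\le y\}$. The free spectrum is simple for almost every $\phi$, so
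$$\overline{n_p}-\overline{n_p(n_p-1)}\le N_E^0(s)\le\overline{n_p}.$$
The areas of the strips give a Riemann sum,
$$\overline{n_p}=\frac1{\pi K^2}\sum_{0<|q|\le2K}\frac y{|q|}\sqrt{K^2-q^2/4}+o(1)=s+o(1).$$

The term $n_p(n_p-1)$ counts triangles $p,p+q,p+q'$. At the cost of a bounded factor, relabel the vertices so that $q$ is the shortest side. Then $|p|\le2K$, $|D_q|,|D_{q'}|\le y$, and $|q-q'|\ge|q'|/2$.

The vector $(p\cdot q)q'-(p\cdot q')q$ has length $|p|\,|q\wedge q'|$. Substituting $2p\cdot q=D_q-q^2$, and likewise for $q'$, gives
$$|q||q'||q-q'|\le4K|q\wedge q'|+2y|q'|.$$
For small $y$ this forces $|q||q'|^2\le16K|q\wedge q'|$. In particular $q$ and $q'$ are independent, and $p$ lies in a parallelogram of area $y^2/|q\wedge q'|$.

Write $q$ as $k$ times a primitive vector, so that $q\wedge q'=4\pi^2kn$ with $n$ an integer. Restrict to a dyadic range $a\le|q'|<2a$, where $a\le4K$. Each $n$ allows at most $Cak/|q|$ vectors $q'$, and the bounds on $|q\wedge q'|$ confine $|n|$ to a range of ratio $CK/a$. Thus
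$$\overline{n_p(n_p-1)}\le\frac{Cy^2}{K^2}\sum_a\sum_{0<|q|<2a}\frac a{|q|}\log\frac{CK}a\le Cy^2 .$$
This proves (A). The small spacings have exactly the Poisson density, so there is no level repulsion.

We turn to the eigenfunctions for $\alpha>2$. Define
$$w=V\,1_{r\ge\rho}+K\rho^{-1}1_{r\le2\rho},\qquad\text{so that}\quad\int w\le C\Gamma .$$
For smooth $f$,
$$|(HJ-JH_0)f|\le Cw\,\big(|f|+|\nabla f|/K\big).\tag{11}$$
Applying (7) to $u_p=JU_0(t)e_p$ gives
$$\overline{\|U(t)e_p-U_0(t)e_p\|^2}\le C(\Gamma t+\rho),\tag{12}$$
and (3) follows from (8).

Taking $y=K$ in (3) gives $\overline{\mu_p(E,\infty)}\le C\rho$. Since $H\ge H_0$,
$$\sum_{E_j\le E}\sum_{|p|>K}|c_j(p)|^2=\#\{E_j\le E\}-\sum_{|p|\le K}\mu_p[0,E]\le\sum_{|p|\le K}\mu_p(E,\infty).$$
It follows that
$$I(E)\le\overline{(\mu_p\otimes\mu_p)\{z=z'\}}+C\rho .\tag{13}$$
So the second statement in (4) follows from the first.

To prove the first, we send wave packets past the scatterer at distance of order $\rho$. We show that each acquires a phase of order one, and that other encounters within the time $T=\sigma/\Gamma$ do not undo this. The constants $\sigma\le1$ and $M,B\ge1$ are chosen below, and $o(1)$ refers to $K\to\infty$ with these fixed.

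Other encounters are controlled by averaging over $p$. For periodic $\xi$, Galilean invariance gives
$$|U_0(t)(\xi e_p)|(x)=|e^{it\Delta}\xi|(x-2pt).$$
The mean of a periodic function $f\ge0$ over any disk of radius $2K|t|$ is at most $C[1+(Kt)^{-2}]\int f$. Therefore
$$\overline{\|f^{1/2}U_0(t)(\xi e_p)\|^2}\le C\,[1+(Kt)^{-2}]\,\|\xi\|^2\int f .\tag{14}$$

Let $\chi$ be the periodization of $\rho^{-1}\chi_0(x/\rho)$. Here $\chi_0$ is real, smooth, normalized in $L^2$, and supported in the unit disk about $(0,b)$, with $b$ a large constant depending only on $\alpha$. Let $\mathcal S$ be the disk of radius $K/10$ about $(K/2,0)$, and let $\tau_0=M\rho/K$. Our packets are the unit vectors
$$v=U_0(-\tau)(\chi e_p),\qquad p\in\mathcal S,\quad\tau_0\le\tau\le T-\tau_0 .$$
Write $\mathsf E$ for the uniform average over $p$ and $\tau$. If $P_0$ projects onto $|p|\le K$, then $\|(1-P_0)v\|\le C\|\nabla\chi\|/K=o(1)$.

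For each $\phi$, let $G$ be the $\tau$-average of $\sum_{p\in\mathcal S}|v\rangle\langle v|$. For any family of operators $Y$, the mean $\mathsf E\|Yv\|^2$ is a numerical constant times $K^{-2}\langle{\rm tr}\,YGY^*\rangle$.

At fixed $\tau$, the sum over $p$ is bounded by the operator $U_0(-\tau)\chi^2U_0(\tau)$. This has two consequences. First, $(e_p,Ge_p)\le1$ for all $p$. Second, by $\chi^2\le C\rho^{-2}$ and (14) with $f=\chi^2$,
$$\mathsf E\,(v,Gv)\le\frac CT\int_{-T}^T\min\{\rho^{-2},1+(Kt)^{-2}\}\,dt\le\frac C\sigma .\tag{15}$$
Thus $\langle{\rm tr}\,G^2\rangle\le CK^2/\sigma$. By Cauchy–Schwarz, whenever $\|Y\|\le2$,
$$\big(\mathsf E\|Yv\|^2\big)^2\le\frac C{\sigma K^2}\,\big\langle\|Y\|_{\rm HS}^2\big\rangle .\tag{16}$$

Consider first the passage itself, which lasts from $\tau-\tau_0$ to $\tau+\tau_0$. For $|t|\le\tau_0$ let
$$a(t,x)=\chi(x-2pt)\exp\Big(-i\int_{-\tau_0}^tV(x-2p(t-t'))\,dt'\Big).$$
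The straight lines involved pass the origin at distances between $b\rho/2$ and $(b+1)\rho$. Rescaling $x$ by $\rho$ and $t$ by $\rho/K$ shows that $\|\Delta a\|\le C_M\rho^{-2}$.

The function $e^{-itp^2}e_pa$ solves the Schrödinger equation with a residual of modulus $|\Delta a|$. By Duhamel's formula its error is at most $C_M\tau_0\rho^{-2}=o(1)$. The same holds with $V=0$.

The total phase is $\Phi(x)=\int_{-\tau_0}^{\tau_0}V(x+2pt)\,dt$, for $x$ in the support of $\chi$. Extending the integral to the whole line for the single scatterer gives $\Phi\le Cb^{1-\alpha}$, and we choose $b$ so that $\Phi\le\pi$. Keeping only $|t|\le\rho/K$ gives $\Phi\ge(b+3)^{-\alpha}$ for large $K$. Hence there is $c_0>0$, independent of $M$, such that for large $K$
$$\|U(2\tau_0)U_0(\tau-\tau_0)v-U_0(\tau+\tau_0)v\|\ge c_0 .\tag{17}$$

Next consider the motion before and after the passage. Let $(t_*,t_1)$ be either $(0,\tau-\tau_0)$ or $(T,\tau+\tau_0)$. We claim that
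$$\mathsf E\|U(t_1-t_*)U_0(t_*)v-U_0(t_1)v\|^2\le\eta:=C\Big[B^{-1/2}+\sqrt{B(\sigma+1/M)}\Big]+o(1).\tag{18}$$

Let $Z$ project onto $G\le B/\sigma$, and put $v_*=PU_0(t_*)Zv$. By (15), $\mathsf E\|(1-Z)v\|^2\le C/B$. By (6) and (16), $\mathsf E\|(1-P)P_0U_0(t_*)v\|^2=o(1)$. Therefore
$$\mathsf E\|v_*-U_0(t_*)v\|^2\le C/B+o(1).\tag{19}$$
Since $\|ZGZ\|\le B/\sigma$, the bound (5) gives
$$\int_0^T\mathsf E\|w^{1/2}U(t-t_*)v_*\|^2dt\le CT\,(B/\sigma)\,\Gamma=CB .\tag{20}$$

Between $t_*$ and $t_1$ we have $|t-\tau|\ge\tau_0$. Apply (14) with $\xi=\chi$ and with $\xi=\nabla\chi/K$. This gives
$$\mathsf E\int_{|t-\tau|\ge\tau_0}\big\|w^{1/2}\big(|U_0(t)v|+|\nabla U_0(t)v|/K\big)\big\|^2dt\le C\Gamma\Big(T+\frac1{K^2\tau_0}\Big)=C\Big(\sigma+\frac1M\Big),\tag{21}$$
where $t$ ranges over $[0,T]$.

Now let $F(t)=(U(t-t_*)v_*,JU_0(t)v)$. By (11), (20), (21) and Cauchy–Schwarz,
$$\mathsf E|F(t_1)-F(t_*)|\le C\sqrt{B(\sigma+1/M)}.$$
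At both endpoints, (14) gives $\mathsf E\|(1-J)U_0(t)v\|^2\le C(\rho^2+M^{-2})$. We may therefore remove $J$, and replace $v_*$ by $U_0(t_*)v$ using (19). The resulting overlap equals $1$ at $t_*$, and (18) follows.

Choose $B$ large, and then $M$ large and $\sigma$ small, so that $2\sqrt\eta\le c_0/2$. The two exact solutions $U(t)v$ and $U(t-T)U_0(T)v$ stay a constant distance apart. Evaluate this distance at $t=T$ and at $t=\tau+\tau_0$, and use (17) and (18). With $\Omega=U_0(-T)U(T)$ we obtain
$$\mathsf E\|(\Omega-1)v\|^2\ge c_0^2/4 .$$

It remains to exclude that $\Omega$ is nearly diagonal. Let $A$ be its diagonal part, with entries $A_p=(e_p,\Omega e_p)$, and put $Y=(\Omega-A)P_0$. From $(e_p,Ge_p)\le1$ and (12),
$$\mathsf E\|(A-1)P_0v\|^2\le C\,\overline{|A_p-1|^2}\le C(\sigma+\rho).$$
So $\mathsf E\|Yv\|^2\ge c_0^2/16$ for every sufficiently small $\sigma$, once $K$ is large. Since $\|Y\|_{\rm HS}^2=\sum_{|p|\le K}(1-|A_p|^2)$, inequality (16) yields
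$$\overline{1-|A_p|^2}\ge c_1\sigma,$$
with $c_1$ independent of $\sigma$. On the other hand,
$$1-|A_p|^2=\iint[1-\cos T(z-z')]\,d\mu_p\,d\mu_p\le\frac{\sigma^2}2+2(\mu_p\otimes\mu_p)\{|z-z'|>\Gamma\}.$$
Fixing $\sigma<c_1$ proves (4) and completes (B).

For $\alpha\ge4$ we can follow a plane wave through many encounters. Let $K/2\le|p|\le K$ and $t=\sigma/\Gamma$, where now
$$\sigma_0\le\sigma\le\sigma_*=X^{1/(4\alpha+8)}$$
and $\sigma_0$ is a large constant. Since $X=g\rho^{4-\alpha}$, we have $\sigma\le\rho^{-1/4}$ for large $K$. We shall show that the mean over this annulus satisfies
$$\text{mean of }\ |(e_p,U(t)e_p)|^2\le C\sigma^{-1/3}.\tag{22}$$

Let $\omega=p/|p|$, let $\nu$ be a unit normal to $\omega$, and let $\ell=2|p|t$, so that $\sigma/\rho\le\ell\le2\sigma/\rho$. Introduce the lengths
$$r_0=\rho\sigma^{-2},\qquad d=\rho\sigma^{-4/3},\qquad d_1=\rho\sigma^{-2/3},\qquad r_1=\rho\sigma .$$
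Call $p$ good if no nonzero $L\in\mathcal L$ lies in either of the rectangles
$$\{|L\cdot\omega|\le2\ell,\ |L\cdot\nu|\le d\},\qquad\{|L\cdot\omega|\le2/d_1,\ |L\cdot\nu|\le2/\ell\}.$$
For a given $L$, the condition $|L\cdot\nu|\le a$ holds on an angular measure at most $Ca/|L|$. Summing over $L$, the fraction of bad $p$ is at most $C(\ell d+1/\ell d_1)\le C\sigma^{-1/3}$.

For good $p$, lattice points whose longitudinal separation is at most $2\ell$ have transverse separation greater than $d$. They are also dense in the following sense. Consider the norm $\max(|L\cdot\omega|/\ell,|L\cdot\nu|/d_1)$, a rescaling familiar from the periodic Lorentz gas [13]. By Minkowski's second theorem [14], the successive minima of $\mathcal L$ satisfy $\lambda_1\lambda_2\le1/\ell d_1$. Goodness gives $\lambda_1>2/\ell d_1$, so $\lambda_2<1/2$. Hence every open rectangle of length $\ell$ along $\omega$ and width $d_1$ contains a lattice point.

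Let $W$ be $gr^{-\alpha}$ multiplied by smooth radial cutoffs. They equal one on $r_0\le r\le r_1$ and vanish for $r\le r_0/2$ and for $r\ge2r_1$. Define the eikonal approximation
$$u_p=e^{-it'p^2}e_p\,J_{r_0}e^{-i\Phi},\qquad\Phi(t',x)=\int_0^{t'}W(x-2pt'')\,dt''\qquad(0\le t'\le t).$$
Since $(\partial_{t'}+2p\cdot\nabla)\Phi=W$, its residual has modulus at most
$$|V-W|J_{r_0}+2K|\nabla J_{r_0}|+|\Delta(J_{r_0}e^{-i\Phi})| .$$

For good $p$, a segment of length $\ell$ along $\omega$ meets at most $Cr_1/d=C\sigma^{7/3}$ of the disks supporting $W$. Each contributes at most $C(g/K)r_0^{1-\alpha-n}$ to $|\nabla^n\Phi|$. Hence
$$|\nabla\Phi|\le C\rho^{-1}\sigma^{2\alpha+3},\qquad|\Delta\Phi|\le C\rho^{-2}\sigma^{2\alpha+5},\qquad|\Delta(J_{r_0}e^{-i\Phi})|\le C\rho^{-2}\sigma^{4\alpha+6}.$$
The residual therefore has a majorant $w$, independent of $p$, with
$$t\int w\le Ct\big(\lambda+gr_1^{2-\alpha}+Kr_0+\rho^{-2}\sigma^{4\alpha+6}\big)=C\Big(\frac{\lambda\sigma}\Gamma+\sigma^{3-\alpha}+\frac1\sigma+\frac{\sigma^{4\alpha+7}}X\Big)\le\frac C\sigma .$$
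By (7), the bound (22) will follow once we show that $|\int e^{-i\Phi(t,x)}dx|\le C\sigma^{-1/3}$ for good $p$.

Write this integral as $\int dx\,\rho^{-1}\int_0^\rho e^{-i\Phi(t,x+y\nu)}dy$. Discard those $x$ for which $x$ or $x-\ell\omega$ lies within $3r_1$ of $\mathcal L$. They have measure $O(r_1^2)=O(1/\sigma)$. For the other $x$, every disk that the path meets is crossed completely, so
$$\Phi(t,x+y\nu)=\sum_i\varphi(y-b_i).$$
Here $\varphi(b)$ is $1/2|p|$ times the integral of a single scatterer of $W$ along a line with impact parameter $b$. The $b_i$ are the transverse coordinates, relative to $x$, of the lattice points alongside the path with $|b_i|\le3r_1$. They are $d$-separated, they number $O(\sigma^{7/3})$, and each $y\in[0,\rho]$ lies within $d_1$ of one of them.

The line integral of the pure power is a positive multiple of $|b|^{1-\alpha}$, which is convex on each half-line. The outer cutoff changes its second derivative by $O(r_1^{-1-\alpha})$. Hence, for $|b|\ge r_0$,
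$$\varphi''(b)\ge\rho^{\alpha-1}\big(c|b|^{-1-\alpha}-Cr_1^{-1-\alpha}\big).$$

Remove from $[0,\rho]$ the points within $r_0$ of some $b_i$. The removed length is $O(\rho\sigma^{-2/3})$, and $O(\sigma^{4/3})$ intervals remain. On each of them, for $\sigma\ge\sigma_0$,
$$\partial_y^2\Phi\ge\rho^{-2}\big(c\,\sigma^{2(1+\alpha)/3}-C\big)\ge c'\rho^{-2}\sigma^{2(1+\alpha)/3}.$$
Van der Corput's lemma [15] states that $|\int e^{-i\Phi}dy|\le8\,(\min\partial_y^2\Phi)^{-1/2}$ on any interval where $\partial_y^2\Phi>0$. Therefore
$$\Big|\rho^{-1}\int_0^\rho e^{-i\Phi}dy\Big|\le C\big(\sigma^{-2/3}+\sigma^{4/3-(1+\alpha)/3}\big)\le C\sigma^{-1/3}.$$
This proves (22). For $\sigma<\sigma_0$ the bound (22) is trivial.

Finally, take $T=\sigma_*/\Gamma$. Positivity of the Fejér kernel gives
$$(\mu_p\otimes\mu_p)\{z=z'\}\le\frac2T\int_0^T\Big(1-\frac tT\Big)|(e_p,U(t)e_p)|^2dt .$$
By (22), the mean of the right side over the annulus is at most $C\sigma_*^{-1/3}=CX^{-1/(12\alpha+24)}$. Halving $K$ reduces $X$ by at most a factor of two, so the contributions of the dyadic annuli form a convergent geometric series. The annuli below the threshold for $K$ contribute $O(K^{-2})$. Inequality (13) now gives (C).

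In summary, plane-wave localization in the generalized Sinai billiard holds for every $\alpha<2$ and fails for every $\alpha>2$, whatever the coupling. Above the transition the shell of mixed plane waves has width of order $\Gamma$. At $\alpha=4$, for instance, this is $E^{1/3}$, whereas the hard-disk scale is $E^{1/4}$. For $\alpha>4$ a typical eigenfunction is spread over a number of plane waves that grows as a power of the energy.

Several parts of the picture in Ref. [4] remain open. For $\alpha<2$ we have reduced the full Poisson spacing law to the Berry–Tabor conjecture for the empty billiard, and proved it only to leading order in $s$. We have no result at $\alpha=2$ and none on level statistics for $\alpha>2$. We expect $\Gamma$ to replace $Kr_c$ in the form factor as well, and $I(E)$ to vanish also for $2<\alpha\le4$, but we have proved neither.

---

[1] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

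[2] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] B. L. Altshuler and L. S. Levitov, Phys. Rep. **288**, 487 (1997).

[4] U. Gerland, Phys. Rev. Lett. **83**, 1139 (1999); arXiv:cond-mat/9907174.

[5] J. Feldman, H. Knörrer and E. Trubowitz, Invent. Math. **100**, 259 (1990).

[6] Yu. E. Karpeshina, Math. USSR-Sb. **71**, 101 (1992); *Perturbation Theory for the Schrödinger Operator with a Periodic Potential*, Lecture Notes in Mathematics 1663 (Springer, 1997).

[7] Z. Rudnick and H. Ueberschär, arXiv:1208.5920.

[8] J. P. Keating and H. Ueberschär, arXiv:2103.13448.

[9] J. Griffin and J. Marklof, arXiv:1805.06860 and arXiv:2012.15312.

[10] J. Marklof, Ann. of Math. **158**, 419 (2003).

[11] C. Aistleitner, V. Blomer and M. Radziwiłł, arXiv:1809.07881.

[12] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §127.

[13] J. Marklof and A. Strömbergsson, Ann. of Math. **172**, 1949 (2010).

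[14] J. W. S. Cassels, *An Introduction to the Geometry of Numbers* (Springer, 1959), Chap. VIII. We use $\lambda_1\lambda_2\,{\rm area}(\text{unit ball})\le4$ for a planar lattice of covolume one.

[15] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, §1.2.
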